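\documentclass[tbtags,reqno]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The Rodrigues formula without the Pieri formula]
{The Rodrigues formula for the Macdonald polynomials without the Pieri formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Rodrigues formula of Lapointe and Vinet is derived from the
  triangularity of the Macdonald polynomials and their eigenvalue
  equation alone.  The Pieri formula, on which the original proof
  depends, is replaced by one scalar product, taken in a suitably
  chosen number of variables.
\end{abstract}
\maketitle

\section{Introduction}
Creation operators that build the Macdonald polynomials from the
constant $1$, one column at a time, were found by Lapointe and Vinet
\cite[Theorem~1]{LV1}.  Their proof, which is also the one used in
\cite{LV2,LV3}, takes its essential step from the Pieri formula.  That
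formula is a substantial theorem: its standard proof, due to
Koornwinder, is an induction that establishes the evaluation symmetry
of the polynomials at the same time \cite[VI.6]{M}.  Other approaches
to Pieri formulas use the duality that conjugates partitions, or
interpolation polynomials (see \cite{S} and \cite{KS} for the Jack
case).  Related creation operators were treated by Kirillov and Noumi,
first with affine Hecke algebras \cite{KN1}, then with the Cauchy
identity, the explicit norms and a reduction to Schur functions
\cite{KN2}.

We give here a proof that needs none of these tools.  Apart from the
definition of the polynomials, the only result quoted is the
eigenvalue equation of the operator that appears in the statement.  As
in \cite{LV1}, we expand $e_kP_\lambda$ in the $P_\mu$ and let this
operator act on each term.  The difficulty is to show that no term has
$\mu_{k+1}\ge2$.  We do so by computing the coefficient of $P_\mu$ on
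the torus whose dimension is the number of parts of $\mu$.

The adjoint of $e_k$ on the torus is well known.  It serves in
\cite{LV1} to compute norms once the Rodrigues formula is proved.
Closest to our argument is its use by Forrester and McAnally
\cite[\S3]{FM}, and then by Baratta \cite{B}, for nonsymmetric
polynomials.  They turn a lower bound on the terms of a Pieri
expansion into an upper bound, in a fixed number of variables, and
take the lower bound from Knop's extra vanishing theorem.  What we add
is the choice of the number of variables.  It reduces the lower bound
that is needed to the fact that a product vanishes wherever one of its
factors does.  The proof is contained in Sections~2 and~3.  The last
two sections are complements, on vertical strips and on the Jack
limit.

\section{Definitions \cite{M}}
A partition $\lambda=(\lambda_1,\lambda_2,\dots)$ has size $|\lambda|$
and $\ell(\lambda)$ non-zero parts, and $(1^k)$ is the column of
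height $k$.  For a square $s$ of the diagram of $\lambda$, the arm
$a(s)$ and the leg $\ell(s)$ count the squares to its right and below
it.  We write $m_\lambda$, $p_\lambda$ and $e_k$ for the monomial,
power sum and elementary symmetric functions, and put
$(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ for $0\le n\le\infty$.

The monic Macdonald polynomials are the symmetric functions of
$x_1,x_2,\dots$ over $\mathbb Q(q,t)$ that are triangular in the
dominance order,
\begin{equation}\label{tri}
P_\lambda=m_\lambda+\sum_{\mu<\lambda}v_{\lambda\mu}m_\mu ,
\end{equation}
and pairwise orthogonal for
$\langle p_\lambda,p_\mu\rangle=\delta_{\lambda\mu}z_\lambda
\prod_{i\le\ell(\lambda)}(1-q^{\lambda_i})/(1-t^{\lambda_i})$.  Here
$z_\lambda$ is the order of the centralizer of a permutation of cycle
type $\lambda$.  Their integral forms are
\begin{equation}\label{J}
J_\lambda=c_\lambda P_\lambda,\qquad
c_\lambda=\prod_{s\in\lambda}\bigl(1-q^{a(s)}t^{\ell(s)+1}\bigr).
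\end{equation}
We take $q$ and $t$ to be algebraically independent real numbers in
$(0,1)$.  This identifies $\mathbb Q(q,t)$ with a subfield of
$\mathbb R$, so that an identity of rational functions which holds for
these two numbers holds for indeterminates.

Let $\Lambda_n$ be the ring of symmetric polynomials in
$x_1,\dots,x_n$ over $\mathbb Q(q,t)$.  One passes to $n$ variables by
the ring homomorphism $f\mapsto f|_n$ that sets $x_i=0$ for all $i>n$.
Since $\mu\le\lambda$ implies $\ell(\mu)\ge\ell(\lambda)$, we read off
from \eqref{tri} that
\begin{equation}\label{res}
\begin{gathered}
P_\lambda|_n=0\quad\text{if }\ell(\lambda)>n,\\
\text{the $P_\lambda|_n$ with $\ell(\lambda)\le n$ form a basis of
$\Lambda_n$.}
\end{gathered}
\end{equation}
The sign $|_n$ is omitted when the number of variables is clear.

Let $T_i$ be the substitution $x_i\mapsto qx_i$.  The Macdonald
operator in $n$ variables is
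\begin{equation}
M_n(X)=\sum_{I\subset\{1,\dots,n\}}X^{|I|}\,t^{|I|(|I|-1)/2}
\prod_{i\in I,\;j\notin I}\frac{tx_i-x_j}{x_i-x_j}\;\prod_{i\in I}T_i .
\end{equation}
The result that we quote is \cite[VI, (4.15)]{M}: for
$\ell(\lambda)\le n$,
\begin{equation}\label{eig}
M_n(X)P_\lambda=a_\lambda(X)P_\lambda,\qquad
a_\lambda(X)=\prod_{i=1}^n\bigl(1+Xq^{\lambda_i}t^{n-i}\bigr).
\end{equation}
The coefficient of $X$ in $a_\lambda(X)$, namely
$\sum_iq^{\lambda_i}t^{n-i}$, determines $\lambda$.

Two standard consequences of \eqref{eig} will be used
\cite[VI.4 and VI.9]{M}.  We include their proofs, which are
Macdonald's.  The first is
\begin{equation}\label{col}
e_nP_\nu=P_{\nu+(1^n)}\quad\text{in $\Lambda_n$, for }\ell(\nu)\le n.
\end{equation}
Indeed $e_n=x_1\cdots x_n$, so $M_n(X)e_n=e_nM_n(qX)$, and $e_nP_\nu$
is an eigenfunction with eigenvalue $a_\nu(qX)=a_{\nu+(1^n)}(X)$.  It
is therefore a multiple of $P_{\nu+(1^n)}$, and $m_{\nu+(1^n)}$ has
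coefficient $1$ in both.

For the second, let $\phi(z)=(z;q)_\infty/(tz;q)_\infty$, a power
series with real coefficients that converges for $|z|<1/t$.  On the
torus $|x_1|=\dots=|x_n|=1$, with Haar measure $dx$, put
\begin{equation}
(f,g)_n=\int f\,\overline{g}\,\Delta\,dx,\qquad
\Delta=\prod_{i\ne j}\phi(x_i/x_j)=\prod_{i<j}|\phi(x_i/x_j)|^2 .
\end{equation}
This scalar product is positive definite, because $\Delta$ is
continuous and is positive when the $x_i$ are distinct.  For
partitions with at most $n$ parts,
\begin{equation}\label{orth}
(P_\lambda,P_\mu)_n=0\quad\text{if }\lambda\ne\mu .
\end{equation}
To see this, let $D$ be the coefficient of $X$ in $M_n(X)$, and let
$w_i=\prod_{j\ne i}\phi(x_i/x_j)$.  The relation
$\phi(qz)=\phi(z)(1-tz)/(1-z)$ gives $Df=\sum_iw_i^{-1}T_i(w_if)$.
Moreover $\Delta=w_i\overline{w_i}\,\Delta_i$, with $\Delta_i$ real
and independent of $x_i$.  Hence
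\begin{equation}
(Df,g)_n=\sum_{i=1}^n\int T_i(w_if)\,\overline{w_ig}\,\Delta_i\,dx .
\end{equation}
Here $w_if$ and $w_ig$ are power series in $x_i$ that converge for
$|x_i|<1/t$.  The powers $x_i^r$ are orthonormal on the unit circle,
and $T_i$ multiplies them by the real numbers $q^r$.  We may thus move
$T_i$ from $w_if$ to $w_ig$, which gives $(Df,g)_n=(f,Dg)_n$.  As the
eigenvalues of $D$ are real and distinct, \eqref{orth} follows.

\section{The Rodrigues formula}
\begin{theorem}[Lapointe and Vinet]\label{main}
Let $N\ge1$, and define operators on $\Lambda_N$ by
\begin{equation}
B_k^+=\frac{1}{(q^{-1};t^{-1})_{N-k}}\,M_N(-t^{k+1-N}q^{-1})\,e_k,
\qquad k=1,\dots,N.
\end{equation}
Then, for every partition $\lambda$ with at most $N$ parts,
\begin{equation}\label{rod}
J_\lambda=(B_N^+)^{\lambda_N}(B_{N-1}^+)^{\lambda_{N-1}-\lambda_N}
\cdots(B_1^+)^{\lambda_1-\lambda_2}\cdot1 .
\end{equation}
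\end{theorem}

\noindent{\it Proof.}  It is enough to show that
\begin{equation}\label{step}
B_k^+J_\lambda=J_{\lambda+(1^k)}\quad\text{whenever }
\ell(\lambda)\le k\le N,
\end{equation}
for \eqref{rod} then follows by adding the columns to the empty
diagram from the shortest to the tallest.  Fix such $\lambda$ and $k$,
and write
\begin{equation}\label{exp}
e_kP_\lambda=\sum_\mu u_\mu P_\mu .
\end{equation}
By restriction, this expansion holds with the same coefficients in any
number of variables.  We sort its terms according to whether
$\mu_{k+1}$ is at least $2$, equal to $1$, or equal to $0$.

\begin{lemma}\label{key}
If $\mu_{k+1}\ge2$, then $u_\mu=0$.
\end{lemma}
Take $n=\ell(\mu)$ variables, and let $\nu=\mu-(1^n)$.  Then $n>k$,
and $P_\mu=e_nP_\nu$ by \eqref{col}.  On the torus
$\overline{x_i}=x_i^{-1}$, so that
$e_k\overline{e_n}=\overline{e_{n-k}}$.  Using \eqref{orth}, we get
\begin{equation}\label{flip}
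u_\mu\,(P_\mu,P_\mu)_n=(e_kP_\lambda,\,e_nP_\nu)_n
=(P_\lambda,\,e_{n-k}P_\nu)_n .
\end{equation}
Since $\nu_{k+1}\ge1$, we have $P_\nu|_k=0$, and hence
$(e_{n-k}P_\nu)|_k=0$.  By \eqref{res}, no $P_\rho$ with
$\ell(\rho)\le k$ can then occur in $e_{n-k}P_\nu$.  In particular
$P_\lambda$ does not occur, so the right-hand side of \eqref{flip} is
zero.  This proves the lemma.

\medskip
The terms with $\mu_{k+1}=1$ are annihilated, as was observed in
\cite{LV1}.  Indeed, in $N$ variables, $M_N(-t^{k+1-N}q^{-1})$
multiplies $P_\mu$ by
\begin{equation}\label{val}
\prod_{i=1}^N\bigl(1-q^{\mu_i-1}t^{k+1-i}\bigr),
\end{equation}
and the factor $i=k+1$ is then zero.

The terms with $\mu_{k+1}=0$ are those that survive in $k$ variables.
There, \eqref{col} says that $e_kP_\lambda=P_{\lambda+(1^k)}$.  So
there is just one such term, $\mu=\lambda+(1^k)$, and it has
$u_\mu=1$.

It remains to evaluate \eqref{val} for this $\mu$.  The factors with
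$i>k$ have product $(q^{-1};t^{-1})_{N-k}$.  For $i\le k$, the factor
is $1-q^{\lambda_i}t^{k+1-i}$.  This is the contribution to $c_\mu$ of
the square $(i,1)$, whose arm is $\lambda_i$ and whose leg is $k-i$.
The other squares of $\mu$ are those of $\lambda$ moved one step to
the right, with the same arms and legs, and they contribute
$c_\lambda$.  Therefore
$B_k^+P_\lambda=(c_\mu/c_\lambda)P_\mu$, which is \eqref{step}.
\qed

\section{Properties of the multiplication by $e_k$}
Although Theorem~\ref{main} does not require it, repeated use of
\eqref{flip} recovers the condition that the Pieri formula places on
the terms of $e_kP_\lambda$, for arbitrary $\lambda$.

\begin{theorem}
Let $\lambda$ be any partition and $k\ge0$.  If $P_\mu$ occurs in
$e_kP_\lambda$, then $\mu-\lambda$ is a vertical strip, that is,
$0\le\mu_i-\lambda_i\le1$ for all $i$.
\end{theorem}

\noindent{\it Proof.}  We use induction on $|\lambda|+|\mu|$, for all
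$k$ at once.  If $\mu$ is empty, so is $\lambda$.  Otherwise let
$n=\ell(\mu)$ and $\nu=\mu-(1^n)$.  By \eqref{res},
$(e_kP_\lambda)|_n\ne0$, so $k\le n$ and $\ell(\lambda)\le n$.  These
inequalities are all that \eqref{flip} requires.  Its left-hand side
is now non-zero, and so $P_\lambda$ occurs in $e_{n-k}P_\nu$.  By
induction $0\le\lambda_i-\nu_i\le1$, which is the assertion for
$i\le n$.  For $i>n$, both $\lambda_i$ and $\mu_i$ are zero.
\qed

\section{Jack polynomials \cite{M}}
The corresponding formula for the Jack polynomials follows by the same
limit as in \cite{LV1}.  Let $\alpha>0$, put $q=t^\alpha$ in the
rational identity \eqref{rod}, and let $t\to1$.  The
$J_\lambda/(1-t)^{|\lambda|}$ with $\ell(\lambda)\le N$ tend to the
Jack polynomials $J_\lambda^{(\alpha)}$, which again form a basis
\cite[VI.10]{M}.  By \eqref{eig}, $M_N(-t^\omega)/(1-t)^N$ therefore
tends, in each degree, to the operator $D_N(\omega)$ whose eigenvalue
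on $J_\lambda^{(\alpha)}$ is
$\prod_{i=1}^N(\alpha\lambda_i+N-i+\omega)$.  Thus \eqref{rod} holds
for $J_\lambda^{(\alpha)}$, with $B_k^+$ replaced by
\begin{equation}
\lim_{t\to1}\frac{B_k^+}{(1-t)^k}
=\prod_{j=0}^{N-k-1}(-\alpha-j)^{-1}\;D_N(k+1-N-\alpha)\,e_k .
\end{equation}

\end{document}
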